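\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{A short proof of the universality of the central charge\\ in non solvable Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Ising model with a weak finite range perturbation. For ferromagnetic perturbations, Giuliani and Mastropietro proved that the critical pressure on a cylinder of circumference $\ell$ exceeds its bulk value by $\pi/(12\ell^2)+o(\ell^{-2})$, which corresponds to central charge $1/2$. We give a short proof of this theorem, valid for perturbations of either sign. The critical point is found by applying the implicit function theorem to a renormalization group map in the infinite plane, and the finite size correction is obtained from a Lipschitz estimate for the same map.
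\end{abstract}

\tableofcontents

\section{Introduction and main results}

Conformal Field Theory associates with a two-dimensional critical system a number $c$, the central charge \cite{BPZ}, and predicts that $c$ can be read off from the free energy of a long cylinder \cite{A,BCN}. For the nearest neighbor Ising model the exact solution gives $c=1/2$ \cite{FF}. Giuliani and Mastropietro \cite{GM} showed that this value survives a weak ferromagnetic perturbation that destroys solvability. Their argument rests on the multiscale construction of \cite{GGM}, which develops the method of Pinson and Spencer \cite{S}. It adds to it a partition function inequality and a renormalization procedure adapted to finite volume. The purpose of this paper is to reach the same conclusion by a shorter route.

Let $\Lambda$ be the discrete torus with sides $\ell$ and $L$. The Hamiltonian of the spins $\sigma_x=\pm1$ is
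\begin{equation}\label{H}
H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y-\lambda\sum_{\{x,y\}}v(x-y)\sigma_x\sigma_y\;.
\end{equation}
Here $J>0$, the first sum is over nearest neighbor bonds and the second is over unordered pairs. The function $v$ is real, has finite range, vanishes at the origin and is invariant under the rotation $R$ by $\pi/2$. The partition function and the pressures of the cylinder and of the plane are
\[
\cZ=\sum_\sigma e^{-\beta H}\;,\qquad p_\beta(\ell)=\lim_{L\to\infty}\frac{\log\cZ}{\ell L}\;,\qquad p_\beta=\lim_{\ell\to\infty}p_\beta(\ell)\;.
\]
The existence of these limits is standard \cite{Ru}. Let $\beta_0=(2J)^{-1}\log(1+\sqrt2)$ be the critical point at $\lambda=0$.

\begin{theorem}\label{thm}
Fix $0<\theta<1$. There are $\lambda_0,\delta>0$ and an analytic function $\beta_c:[-\lambda_0,\lambda_0]\to(\beta_0-\delta,\beta_0+\delta)$, with $\beta_c(0)=\beta_0$, such that for every $|\lambda|\le\lambda_0$ and $|\beta-\beta_0|<\delta$, as $\ell\to\infty$,
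\begin{equation}\label{main}
p_\beta(\ell)=p_\beta+\frac{c\pi}{6}\frac1{\ell^2}+O(\ell^{-2-\theta})\;,\qquad
c=\begin{cases}1/2&\text{if }\beta=\beta_c(\lambda),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

For $\lambda,v\ge0$, the first alternative is \cite[Theorem 1.1]{GM}. Its validity for $\lambda<0$ was conjectured there. The second alternative characterizes $\beta_c(\lambda)$ without reference to our construction, and shows in particular that it is the critical point of \cite{GM}. For universality of correlation functions under perturbations of either sign, see \cite{GGM,AGG} and the recent preprint \cite{O}, which works directly with the spins.

As in \cite{GM}, we map the model to interacting fermions and integrate them scale by scale. We also follow \cite{S,GM} in using the Pauli principle to make quartic terms irrelevant, and \cite{GM} in absorbing the wave function renormalization in a change of variables. The proof is shortened in three places.
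\begin{enumerate}
\item We start from the low temperature contours, whose weights are positive for both signs of $\lambda$. The Grassmann sectors with periodic boundary conditions around the cylinder then never appear, and no partition function inequality is needed. The interaction exponentiates by nilpotency, without a cluster expansion.
\item After each integration we convolve the remaining field with a smooth kernel, which does not change the integral. This contracts the effective potential in all but three directions, and these are fixed by the implicit function theorem. No localization operators or Gallavotti--Nicol\`o trees are needed.
\item We write the effective potentials of the torus as potentials on $\ZZ^2$. Their recursion differs from that of the plane only in the entries of a Pfaffian. The difference between the two flows may grow at the worst possible rate, so that nothing has to be renormalized in finite volume.
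\end{enumerate}
These steps have precedents. Contours are the starting point for non-integrable models in \cite{GP}. The fermionic renormalization group is treated as an analytic map on a weighted $L^1$ space in \cite{GMR}. Finite and infinite volume propagators are compared by sums over images in \cite{GM,GMT}. Apart from textbook tools, we import only two classical identities: the Grassmann form of the nearest neighbor model, Eq.\eqref{signs}, and the tree formula for a single Gaussian integration, Eq.\eqref{tree}.

Section \ref{s2} collects what we need about the nearest neighbor model. Section \ref{s3} proves Theorem \ref{thm}, using two single scale estimates that are established in Section \ref{s4}. Throughout, $L\ge\ell$ and $\ell$ is large. For a matrix, $|\cdot|$ is the sum of the absolute values of the entries. The symbol of a kernel $K(x-y)$ is $\hat K(k)=\sum_xe^{-ikx}K(x)$, with $k\in[-\pi,\pi]^2$.

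\section{The nearest-neighbor Ising model}\label{s2}

Attach to each site four Grassmann variables $\phi_{x,0},\dots,\phi_{x,3}$, one for each direction $u_d=R^d(1,0)$, and put $\phi_{x,d+4}=-\phi_{x,d}$. On the torus we impose
\begin{equation}\label{bc}
\phi_{x+(\ell,0)}=-\phi_x\;,\qquad \phi_{x+(0,L)}=\alpha\phi_x\;,\qquad\alpha=\pm\;,
\end{equation}
and we normalize the integral by $\int\prod_x\phi_{x,0}\phi_{x,1}\phi_{x,2}\phi_{x,3}=1$. For a bond $b=\{x,x+u_d\}$, the product $E_b=\phi_{x,d}\phi_{x+u_d,d+2}$ does not depend on the orientation of $b$. Define
\[
S_t(\phi)=\sum_x\sum_{0\le d<d'\le3}\phi_{x,d}\phi_{x,d'}+t\sum_bE_b\;.
\]
A set $\Gamma$ of bonds is \emph{even} if each site belongs to an even number of its bonds. In this case let $\nu_i(\Gamma)\in\{0,1\}$ be the parity of the number of its bonds crossing the line $x_i=1/2$. The Pfaffian solution of the Ising model \cite{K,Sa} (see also \cite{CCK}) states that
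\begin{equation}\label{signs}
\int e^{S_0}\prod_{b\in\Gamma}E_b=
\begin{cases}(-\alpha)^{\nu_2}(-1)^{\nu_1\nu_2}&\text{if $\Gamma$ is even,}\\0&\text{otherwise.}\end{cases}
\end{equation}
With our normalization this holds for all parities of $\ell$ and $L$. Indeed, when $\Gamma$ is resolved into non-crossing simple loops, a contractible loop contributes $+1$, and any other loop contributes minus the product of the signs in Eq.\eqref{bc} that it meets.

\head{The free pressure.} We have $S_t=\frac12\sum_{x,y}\phi_x^TK(x-y)\phi_y$, with
\[
\hat K(k)=\begin{pmatrix}0&1&1+te^{ik_1}&1\\-1&0&1&1+te^{ik_2}\\-1-te^{-ik_1}&-1&0&1\\-1&-1-te^{-ik_2}&-1&0\end{pmatrix},
\]
\begin{equation}\label{det}
\det\hat K(k)=(1-2t-t^2)^2+2t(1-t^2)(2-\cos k_1-\cos k_2)\;.
\end{equation}
For $0\le t<1$ the determinant vanishes only when $k=0$ and $t=t_c:=\sqrt2-1$. The set $\cD_\alpha$ of momenta allowed by Eq.\eqref{bc} has $k_1\in\frac{2\pi}\ell(\ZZ+\frac12)$, so it avoids $k=0$. Hence
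\[
Z^0_\alpha:=\int e^{S_t}=\prod_{k\in\cD_\alpha}\big(\det\hat K(k)\big)^{1/2}>0\;,
\]
the sign of the Pfaffian being fixed by continuity from $t=0$. We claim that, for some $f^0(t)$ and for both values of $\alpha$,
\begin{equation}\label{free}
\lim_{L\to\infty}\frac{\log Z^0_\alpha}{\ell L}=f^0(t)+\frac{\pi}{12\ell^2}\mathbf 1_{t=t_c}+O(\ell^{-4})\;.
\end{equation}
For $t\ne t_c$ the left side is a Riemann sum of a smooth periodic function of $k_1$, and the claim is clear. For $t=t_c$, integrating over $k_2$ shows that it equals a constant plus $\frac1{2\ell}\sum_{k_1}\varepsilon(k_1)$, where $\varepsilon(k)=\operatorname{arcosh}(2-\cos k)=2\operatorname{arsinh}\sin(k/2)$. This function is smooth on $[0,2\pi]$, with $\varepsilon'(0)=-\varepsilon'(2\pi)=1$. The Euler--Maclaurin formula for the midpoint rule gives the correction $\frac1{4\pi}\cdot\frac{2}{24}(2\pi/\ell)^2=\pi/(12\ell^2)$.

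\head{The critical modes.} From now on $t$ lies in a small closed interval $\cI$ centered at $t_c$. Let $\Omega$ be the orthogonal matrix defined by $(\Omega\phi_x)_d=\phi_{x,d+1}$. On $\ZZ^2$, the substitution $\phi_x\to\Omega\phi_{Rx}$ preserves $S_0$ and sends $E_b$ to $E_{Rb}$. We call it the \emph{rotation}. Moreover
\[
\hat K(k)=\Omega^2(1+\Omega+\Omega^{-1})+t\hat K'(k)\;,
\]
where $\hat K'(k)$ is unitary and $\hat K'(0)=\Omega^2$.

The characteristic polynomial of $\Omega$ is $z^4+1$. Thus $\RR^4$ splits into two orthogonal invariant planes, labeled $1$ and $2$, on which $\Omega+\Omega^{-1}$ equals $-\sqrt2$ and $\sqrt2$ respectively. The restriction $\rho$ of $\Omega$ to the first plane is a rotation by $\pm3\pi/4$. Since $t<1+\sqrt2$, the block $\hat K_{22}(k)$ is invertible for all $k$. The matrices
\[
\hat B=\begin{pmatrix}1\\-\hat K_{22}^{-1}\hat K_{21}\end{pmatrix},\qquad
\hat D=\hat K_{11}-\hat K_{12}\hat K_{22}^{-1}\hat K_{21}
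\]
are therefore analytic in $k$ and $t$. They are symbols of real, rotation covariant kernels, and
\begin{equation}\label{schur}
\hat K\hat B=\begin{pmatrix}\hat D\\0\end{pmatrix},\qquad
\hat K^{-1}=(0\oplus\hat K_{22}^{-1})+\hat B\hat D^{-1}\hat B^*\;.
\end{equation}
At $k=0$ we have $\hat B=\binom10$ and $\hat D=(t-t_c)\rho^2$. So the entries of the $2\times2$ matrix $\hat D$ are $O(|t-t_c|+|k|)$, while by Eq.\eqref{det} its determinant is comparable to $(t-t_c)^2+|k|^2$. Inverting and differentiating, we get, uniformly in $t\in\cI$,
\begin{equation}\label{symbol}
|\partial_k^n\hat D^{-1}(k)|\le C_n|k|^{-1-n}\;.
\end{equation}

\section{The interacting case}\label{s3}

\subsection{Grassmann representation of the interacting partition function}

Let $\Gamma$ be the set of dual bonds separating opposite spins, and identify the dual torus with $\Lambda$. The map $\sigma\mapsto\Gamma$ is two-to-one onto the even sets with $\nu=(0,0)$. Write $\sigma_x\sigma_y$ as the product of $1-2\cdot\mathbf 1_{b\in\Gamma}$ over the dual bonds crossed by a shortest path from $x$ to $y$, average over these paths, and expand. This gives
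\[
-H=a\ell L-2J|\Gamma|+\lambda\sum_{X\subset\Gamma}w_X\;,\qquad a=2J+\frac\lambda2\sum_xv(x)\;.
\]
The coefficients $w_X$ are translation and rotation invariant, and are supported on nonempty sets of bonds of bounded diameter. Put $\tau=e^{-2\beta J}$, $f_X=e^{\beta\lambda w_X}-1$, and
\[
Y_\nu=\sum_{\Gamma\text{ even},\ \nu(\Gamma)=\nu}\tau^{|\Gamma|}\prod_{X\subset\Gamma}(1+f_X)\;,\qquad
Z_\alpha=\sum_\nu(-\alpha)^{\nu_2}(-1)^{\nu_1\nu_2}Y_\nu\;.
\]
Then $\cZ=2e^{\beta a\ell L}Y_{00}$ and $Z_++Z_-=2(Y_{00}+Y_{10})$. All the terms of $Y_\nu$ are positive. Taking the symmetric difference with a fixed horizontal circle exchanges the classes $(0,0)$ and $(1,0)$, and changes each weight by a factor at most $e^{C\ell}$. So $0<Y_{10}\le e^{C\ell}Y_{00}$, and
\begin{equation}\label{sectors}
p_\beta(\ell)=\beta a+\lim_{L\to\infty}\frac1{\ell L}\log(Z_++Z_-)\;.
\end{equation}

Next let $z_b=\tau E_b$ and $z^\Gamma=\prod_{b\in\Gamma}z_b$. The $z_b$ commute and $z_b^2=0$. For a family $\cF$ of sets $X$ with $w_X\neq0$, write $f^\cF=\prod_{X\in\cF}f_X$. Call a nonempty family connected if it is connected under the relation of sharing a bond. Summing over all sets of bonds $\Gamma$, we find
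\[
\sum_\Gamma z^\Gamma\prod_{X\subset\Gamma}(1+f_X)=e^{\sum_bz_b}\sum_\cF f^\cF z^{\cup\cF}=e^{\sum_bz_b+U_\Lambda}\;,\qquad
U_\Lambda=\sum_{\cF\text{ connected}}f^\cF z^{\cup\cF}\;.
\]
The last equality holds because the product of two overlapping monomials is zero. By Eq.\eqref{signs}, $Z_\alpha=\int e^{S_\tau+U_\Lambda}$.

Finally, we change variables by a matrix $Q=q_1+q_2\Omega$ close to the identity, and take $S_t$ as the reference action:
\begin{equation}\label{start}
Z_\alpha=(\det Q)^{-\ell L}\int e^{S_t+V_\Lambda}\;,\qquad V_\Lambda(\phi)=S_\tau(Q\phi)-S_t(\phi)+U_\Lambda(Q\phi)\;.
\end{equation}
We regard $t\in\cI$ as given, and $\pi_*=(\beta,q_1,q_2)$ as parameters to be chosen. Note that $V_\Lambda=0$ when $\lambda=0$ and $\pi_*$ equals $\pi_t:=(-(2J)^{-1}\log t,1,0)$. The case $t=t_c$ will give the critical point. The other values of $t$ serve only for the second alternative in Eq.\eqref{main}.

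\subsection{Renormalization group analysis in the infinite plane}

We use two large constants, a scale factor $M$ and a field size $h$, chosen in this order. The letter $C$ denotes constants that may depend on $J,v,\theta,M,h$, but not on $\lambda,t,\ell,L$ or the scale.

\head{Potentials and norms.} A \emph{potential} is a formal sum
\[
V(\psi)=\sum_{n\text{ even}}\ \sum_{\xi_1,\dots,\xi_n}W_n(\xi_1,\dots,\xi_n)\,\psi_{\xi_1}\cdots\psi_{\xi_n}\;,
\]
with real, antisymmetric, translation invariant kernels. Each index $\xi_i$ consists of a site of $\ZZ^2$ and a component. There are four components on scale $j=0$ and two on the scales $j\ge1$, where the rotation acts through $\rho$. The term $n=0$ is a constant per site. With $r=M^j$ and $q\in\{0,3\}$, let
\begin{equation}\label{norm}
\|V\|_{j,q}=r^2\sum_n(hr^{-1/2})^n\sum_{\xi\bmod\ZZ^2}|W_n(\xi)|\Big(1+\frac{\diam\xi}r\Big)^q\;.
\end{equation}
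We write $\|V\|_j=\|V\|_{j,3}$, and put a prime on a norm when $h$ is replaced by $h/2$. Antisymmetrizing a kernel does not increase its norm. A potential defines an element $V^\Lambda$ of the Grassmann algebra of the torus: impose Eq.\eqref{bc} on $\psi$, and sum over the $n$-tuples $\xi$ modulo the periods.

Let $V_0$ be the potential given by the formula for $V_\Lambda$, with all sums taken in $\ZZ^2$. Up to translations there are at most $C^n$ connected families with $n$ members. Each has at most $Cn$ bonds and diameter at most $Cn$, so together they contribute at most $(C|\lambda|)^n$ to the norm. Hence $V_0$ is rotation invariant, vanishes at $(\pi_*,\lambda)=(\pi_t,0)$, and is analytic and bounded in $\|\cdot\|_0$ on a complex ball of fixed radius around that point.

Families with fewer than $\ell/C$ members are the same on the torus and in the plane. Replace the larger families of the plane by arbitrary lifts of those of the torus, one for each translation class, with weight divided by the order of its stabilizer. We obtain a potential $\tilde V_0$ with
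\begin{equation}\label{initial}
\tilde V_0^\Lambda=V_\Lambda\;,\qquad\|\tilde V_0-V_0\|_{0,0}\le2\sum_{n\ge\ell/C}(C|\lambda|)^n\le C|\lambda|\ell^{-3}\;.
\end{equation}

\head{Decomposition of the propagator.} Let $\chi$ be a smooth radial function, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Define
\begin{align*}
\hat g_{\ge0}&=-\hat K^{-1}\;,&\hat A_0&=\hat B\;,\\
\hat g_{\ge j}&=-\chi(M^jk)\hat D^{-1}\;,&\hat A_j&=\chi(M^{j+1}k/2)\qquad(j\ge1)\;,
\end{align*}
and define $g_j$ by
\begin{equation}\label{split}
\hat g_{\ge j}=\hat g_j+\hat A_j\,\hat g_{\ge j+1}\hat A_j^*\;.
\end{equation}
By Eq.\eqref{schur}, $\hat g_0$ is smooth. For $j\ge1$ we have $\hat A_j=1$ on the support of $\hat g_{\ge j+1}$. So $\hat g_j=\hat g_{\ge j}-\hat g_{\ge j+1}$, which is smooth and supported in $M^{-j-1}\le|k|\le2M^{-j}$.

The propagator on the torus with symbol $\hat g$ is $g^\Lambda(x)=\frac1{\ell L}\sum_{k\in\cD_\alpha}e^{ikx}\hat g(k)$. In particular $g^\Lambda_{\ge0}$ is the covariance of the weight $e^{S_t}$. By Poisson summation,
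\begin{equation}\label{images}
g_j^\Lambda(x)=\sum_{m\in\ZZ^2}(-1)^{m_1}\alpha^{m_2}\,g_j\big(x+(m_1\ell,m_2L)\big)\;.
\end{equation}
Let $N$ be the integer with $M^N\le\ell<M^{N+1}$. Since $|k|\ge\pi/\ell$ on $\cD_\alpha$, we have $g^\Lambda_{\ge N+1}=0$.

\head{Integration of one scale.} Let $\cE_g$ be the Gaussian expectation over a Grassmann field $\zeta$ with covariance $g$, and $\cE_g^T$ its cumulants. Let $P_1,\dots,P_s$ be lists of indices of even length, whose entries we call \emph{legs}. The tree formula \cite{BK,AR} is
\begin{multline}\label{tree}
\cE^T_g\big((\psi+\zeta)_{P_1};\dots;(\psi+\zeta)_{P_s}\big)\\
=\sum_{T,I}\pm\,\psi_I\prod_{\{\xi,\xi'\}\in T}g(\xi,\xi')\int dP_T(u)\,\Pf\big[u_{i(\xi)i(\xi')}\,g(\xi,\xi')\big]_{\xi,\xi'\notin T\cup I}\;.
\end{multline}
Here $T$ is a set of $s-1$ disjoint pairs of legs joining the lists into a tree, $I$ is a subset of the remaining legs, and $i(\xi)$ is the number of the list containing the leg $\xi$. The measure $P_T$ is a probability on positive semidefinite $s\times s$ matrices with unit diagonal. Neither $P_T$ nor the signs depend on the values of the indices.

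For a potential $V$ without constant term, multiply the right side of Eq.\eqref{tree} by $\frac1{s!}\prod_iW(P_i)$. Then sum over $s\ge1$ and over all the lists, with sites in $\ZZ^2$. With $g=g_j$, this defines a potential $\cT_j(V)$, which is rotation invariant if $V$ is. For $j\le N$, we define $\tilde\cT_j(V)$ in the same way, except that $g_j$ is replaced by $g_j^\Lambda$ \emph{inside the Pfaffian only}.

\begin{lemma}\label{l1}
For every $M\ge4$, the following holds if $h$ is large enough.
\begin{enumerate}
\item[(a)] For $q=0,3$, the terms of order $s$ of $\cT_j$ and $\tilde\cT_j$ are given by $s$-linear maps of norm at most $1$ from $\|\cdot\|_{j,q}$ to $\|\cdot\|'_{j,q}$.
\item[(b)] If $\|V\|_j\le\frac12$, then $\|\tilde\cT_j(V)-\cT_j(V)\|'_{j,0}\le2(M^j/\ell)^3\|V\|_j$.
\item[(c)] If $\|V\|_{j,0}\le\frac12$, then $\cE_{g_j^\Lambda}\,e^{V^\Lambda(\psi+\zeta)}=\exp\big(\tilde\cT_j(V)^\Lambda(\psi)\big)$.
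\end{enumerate}
\end{lemma}

\head{Smoothing.} We write $F\circ A_j$ for the potential $\psi\mapsto F(A_j*\psi)$. If $F$ has two components and quadratic part $\sum_{x,y}\psi_x^TW(x-y)\psi_y$, its \emph{moments} $\mu(F)=(\mu_0,\mu_1,\mu_2)$ are
\[
\mu_0=\sum_xW(x)\;,\qquad\mu_i=\sum_xx_iW(x)\quad(i=1,2)\;.
\]
We put $|\mu|_j=h^2(M^j|\mu_0|+|\mu_1|+|\mu_2|)$, so that $|\mu(F)|_j\le C\|F\|_j$. For $j\ge1$ we have $\mu(F\circ A_j)=\mu(F)$, because $\hat A_j=1$ near $k=0$.

\begin{lemma}\label{l2}
There is $\kappa\ge4$, independent of $M,h,j,t$, such that for $M\ge\kappa$ and $F$ without constant term:
\begin{enumerate}
\item[(a)] $\|F\circ A_j\|_{j+1,q}\le\kappa M\|F\|'_{j,q}$ for $j\ge0$ and $q=0,3$;
\item[(b)] $\|F\circ A_j\|_{j+1}\le\kappa M^{-1}\|F\|'_j+\kappa|\mu(F)|_{j+1}$ for $j\ge1$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section \ref{s4}. We now fix $M$ with $M^{1-\theta}\ge8\kappa$, and then $h$ as in Lemma \ref{l1}.

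\head{The flow.} Starting from $V_0$, define constants per site $e_j$, and potentials $V_{j+1}$ without constant term, by
\begin{equation}\label{flow}
e_j+V_{j+1}=\cT_j(V_j)\circ A_j\;.
\end{equation}

\begin{lemma}\label{l3}
If $\cI$ and $\lambda_0$ are small enough, then for $t\in\cI$ and $|\lambda|\le\lambda_0$ there is a choice $\pi_*=\pi_*(t,\lambda)$ such that
\[
|\pi_*-\pi_t|\le C|\lambda|\;,\qquad\|V_j\|_j\le C|\lambda|M^{-\theta j}\quad\text{for all }j\ge0\;.
\]
It is analytic in $\lambda$ and continuous in $t$.
\end{lemma}

\begin{proof}
Let $\cX$ be the Banach space of sequences $(V_j)_{j\ge1}$ of rotation invariant potentials without constant term, with norm $\sup_jM^{\theta j}\|V_j\|_j$. The nonconstant part of Eq.\eqref{flow}, taken for all $j\ge0$, is an $\cX$-valued equation for $(\pi_*,(V_j))\in\RR^3\times\cX$. By Lemmas \ref{l1}(a) and \ref{l2}(a) it is analytic in these unknowns and in $\lambda$, with bounds uniform in $t$. At $\lambda=0$ it has the solution $(\pi_t,0)$. Its linearization there, with a source $(F_j)\in\cX$, has the form
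\begin{equation}\label{lin}
V_1=\cL_0\dot\pi+F_1\;,\qquad V_{j+1}=\cL_jV_j+F_{j+1}\quad(j\ge1)\;.
\end{equation}
We show that it has a unique solution, of norm at most $C$ when $(F_j)$ has norm $1$.

\emph{The moments of an invariant potential lie in a space of dimension three.} The identity $W(-x)=-W(x)^T$ makes $\mu_0$ antisymmetric and $\mu_1,\mu_2$ symmetric. The identity $W(Rx)=\rho^TW(x)\rho$ gives $\mu_2=\rho^T\mu_1\rho$ and $-\mu_1=\rho^T\mu_2\rho$. So $\mu_1$ is traceless and determines $\mu_2$.

\emph{The map $\dot\pi\mapsto\mu(\cL_0\dot\pi)$ is a bijection onto this space.} Let $\dot q=\dot q_1+\dot q_2\rho$ and $\dot\tau=-2Jt\dot\beta$. By Eqs.\eqref{start} and \eqref{schur}, $\cL_0\dot\pi$ is quadratic, with symbol
\[
\tfrac12\big(\dot q^T\hat D+\hat D\dot q+\dot\tau\,\hat B^*\hat K'\hat B\big)\;.
\]
Take $t=t_c$, so that $\hat D(0)=0$. Then $\mu_0=\frac12\dot\tau\rho^2$, which vanishes only if $\dot\tau=0$. In that case $\mu_1=\frac12(\dot q^TD_1+D_1\dot q)=D_1\dot q$, where $D_1=\sum_xx_1D(x)$ is symmetric and traceless. If $D_1$ were zero, we would have $\hat D=O(|k|^2)$, contrary to Eq.\eqref{symbol}. So $D_1$ is invertible and the map is injective. By continuity it has a uniformly bounded inverse for $t\in\cI$.

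\emph{Solution of Eq.\eqref{lin}.} Given $\dot\pi$, the recursion determines all the $V_j$. Let $V^>$ denote the part of $V$ of degree at least four. For $j\ge1$, the map $\cL_j$ is a Gaussian average followed by composition with $A_j$, with the constant dropped. It does not raise the degree, and it preserves the moments of a quadratic potential. Hence $V_j^>$ is independent of $\dot\pi$, and Lemmas \ref{l1}(a) and \ref{l2}(b) give
\[
\|V^>_{j+1}\|_{j+1}\le\kappa M^{-1}\|V_j^>\|_j+M^{-\theta(j+1)}\;.
\]
Since $\kappa M^{-1}\le\frac12M^{-\theta}$, it follows that $\|V_j^>\|_j\le2M^{-\theta j}$. The increments
\[
\eta_{j+1}:=\mu(V_{j+1})-\mu(V_j)=\mu(\cL_jV_j^>+F_{j+1})
\]
are then independent of $\dot\pi$ too, and $|\eta_j|_j\le CM^{-\theta j}$.

A solution in $\cX$ must have $\mu(V_j)\to0$, that is, $\mu(\cL_0\dot\pi)=-\mu(F_1)-\sum_{j\ge2}\eta_j$. This determines $\dot\pi$, with $|\dot\pi|\le C$. For this choice $\mu(V_j)=-\sum_{i>j}\eta_i$, so $|\mu(V_j)|_j\le CM^{-\theta j}$. As $\mu(\cL_jV_j)=\mu(V_{j+1}-F_{j+1})$, the same two lemmas give
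\[
\|V_{j+1}\|_{j+1}\le\kappa M^{-1}\|V_j\|_j+CM^{-\theta j}\;,
\]
and therefore $\|V_j\|_j\le CM^{-\theta j}$.

The analytic implicit function theorem now provides a solution of the nonlinear equation with the stated bounds. It is unique in a ball around $(\pi_t,0)$ whose radius is independent of $t$.

For continuity, let $t_n\to t$, and pass to a subsequence along which $\pi_*(t_n,\lambda)$ converges. Each step of Eq.\eqref{flow} is continuous in $t$, by dominated convergence in the bounds of Section \ref{s4}, and is uniformly Lipschitz in $V_j$. So each $V_j$ converges. The limit is a solution at $t$ with the same bounds, and by uniqueness $\pi_*(t_n,\lambda)\to\pi_*(t,\lambda)$.
\end{proof}

\subsection{Bulk and finite volume contributions to the pressure}

Fix $\pi_*$ as in Lemma \ref{l3}. Starting from $\tilde V_0$, define for $0\le j\le N$
\[
\tilde e_j+\tilde V_{j+1}=\tilde\cT_j(\tilde V_j)\circ A_j\;.
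\]
We claim that, for a suitable $C_1$ and all small $\lambda$,
\begin{equation}\label{compare}
\|\tilde V_j-V_j\|_{j,0}\le C_1\epsilon_j\;,\qquad\epsilon_j:=|\lambda|M^{(3-\theta)j}\ell^{-3}\;,\qquad0\le j\le N\;.
\end{equation}
For $j=0$ this is Eq.\eqref{initial}. Suppose that it holds on scale $j$. Since $\epsilon_j\le|\lambda|$, both potentials lie in the ball $\|\cdot\|_{j,0}\le\frac12$. On this ball $\tilde\cT_j$ has Lipschitz constant at most $\sum_ss2^{1-s}=4$, by Lemma \ref{l1}(a). Adding Lemma \ref{l1}(b), applied to $V_j$, we get
\begin{equation}\label{step}
\|\tilde\cT_j(\tilde V_j)-\cT_j(V_j)\|'_{j,0}\le(4C_1+C)\epsilon_j\;.
\end{equation}
Composition with $A_j$ costs at most a factor $\kappa M$, by Lemma \ref{l2}(a). Since $4\kappa M\epsilon_j\le\frac12\epsilon_{j+1}$, the induction closes for $C_1$ large.

By Eq.\eqref{split}, the addition principle for Gaussian fields, and Lemma \ref{l1}(c),
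\[
\cE_{g^\Lambda_{\ge j}}e^{\tilde V_j^\Lambda}=e^{\ell L\tilde e_j}\,\cE_{g^\Lambda_{\ge j+1}}e^{\tilde V^\Lambda_{j+1}}\;.
\]
For $j=N$ the last expectation is $1$, because $g^\Lambda_{\ge N+1}=0$. Thus Eq.\eqref{start} shows that $Z_\alpha>0$ and
\[
\frac{\log Z_\alpha}{\ell L}=\frac{\log Z_\alpha^0}{\ell L}-\log\det Q+\sum_{j=0}^N\tilde e_j\;.
\]
The constant term enters the norm \eqref{norm} with weight $M^{2j}$. So $|\tilde e_j-e_j|\le CM^{-2j}\epsilon_j$ by Eq.\eqref{step}, and $|e_j|\le C|\lambda|M^{-(2+\theta)j}$ by Lemmas \ref{l1}(a) and \ref{l3}. Uniformly in $L$ and $\alpha$,
\[
\Big|\sum_{j=0}^N\tilde e_j-\sum_{j=0}^\infty e_j\Big|\le C|\lambda|\Big(\ell^{-3}\sum_{j\le N}M^{(1-\theta)j}+\sum_{j>N}M^{-(2+\theta)j}\Big)\le C|\lambda|\ell^{-2-\theta}\;.
\]
Let $\beta(t,\lambda)$ be the first component of $\pi_*(t,\lambda)$. Using Eqs.\eqref{free} and \eqref{sectors}, we conclude that at $\beta=\beta(t,\lambda)$
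\[
p_\beta(\ell)=\Big[\beta a+f^0(t)-\log\det Q+\sum_{j\ge0}e_j\Big]+\frac\pi{12\ell^2}\mathbf 1_{t=t_c}+O(\ell^{-2-\theta})\;.
\]
The bracket does not depend on $\ell$, so it equals $p_\beta$. Setting $\beta_c(\lambda)=\beta(t_c,\lambda)$ gives the first alternative in Eq.\eqref{main}.

The function $t\mapsto\beta(t,\lambda)$ is continuous, and is within $C|\lambda|$ of $-(2J)^{-1}\log t$. For small $\lambda_0$ its range therefore contains a fixed interval $(\beta_0-\delta,\beta_0+\delta)$, to which $\beta_c(\lambda)$ belongs. Every other point of this interval is $\beta(t,\lambda)$ for some $t\ne t_c$, which gives the second alternative. This proves Theorem \ref{thm}, given Lemmas \ref{l1} and \ref{l2}.

\section{Proof of the single scale estimates}\label{s4}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $r=M^j$ and $\omega(x)=(1+|x|/r)^3$. The constants $C_M$ below are independent of $h$. By Eq.\eqref{symbol} and integration by parts,
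\[
|\hat g_j(k)|\le C_Mr\,\mathbf 1_{|k|\le2\pi/r}\;,\qquad|g_j(x)|\le C_Mr^{-1}(1+|x|/r)^{-6}\;.
\]
Put $\gamma=hr^{-1/2}/8$. For $h$ large we then have
\begin{gather}
\sum_x|g_j(x)|\,\omega(x)\le r^2\gamma^2\;,\qquad\int\frac{d^2k}{(2\pi)^2}|\hat g_j(k)|\le\gamma^2\;,\label{g1}\\
\frac1{\ell L}\sum_{k\in\cD_\alpha}|\hat g_j(k)|\le\gamma^2\;,\qquad|g_j^\Lambda(x)-g_j(x)|\le\gamma^2(r/\ell)^3\,\omega(x)\;,\label{g2}
\end{gather}
where the second line is for $r\le\ell\le L$. The last bound follows from Eq.\eqref{images} if $|x|\le\ell/2$. If $|x|>\ell/2$, both propagators are at most $C_M/r$, while $(r/\ell)^3\omega(x)\ge1/8$.

(a) We use the Gram bound, as in \cite{GK,Le}. Let $G$ be $g_j$, $g_j^\Lambda$, or a convex combination of the two. By its Fourier representation and Eqs.\eqref{g1}--\eqref{g2}, $G(\xi,\xi')$ is the scalar product of two vectors of length at most $\gamma$, depending on $\xi$ and on $\xi'$ respectively. The same is true after multiplication by $u_{i(\xi)i(\xi')}$, which is a scalar product of unit vectors. The Gram--Hadamard inequality and $\Pf^2=\det$ then bound a Pfaffian with $m$ legs by $\gamma^m$.

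The diameter of any set of legs is at most the sum of the diameters of the $P_i$ and of the lengths of the lines of $T$. So the weight of the output is at most the product of the corresponding weights. Sum over the sites along the tree. By Eq.\eqref{g1}, each of the $s-1$ lines gives $r^2\gamma^2$. Together with the prefactor $r^2$ of the norm, this is one factor $r^2$ for each list and one factor $\gamma$ for each leg in $T$.

By Cayley's formula, for $s\ge2$ the number of $T$ that use $d_i$ of the $n_i$ legs of $P_i$ is
\[
(s-2)!\prod_id_i\binom{n_i}{d_i}\le s!\prod_i2^{d_i}\binom{n_i}{d_i}\;,
\]
and the right side is also a valid bound for $s=1$. Thus a leg costs $2\gamma$ if it is in $T$, $\gamma$ if it is in the Pfaffian, and $hr^{-1/2}/2=4\gamma$ if it is in $I$. The total is less than $8\gamma=hr^{-1/2}$ per leg, which proves (a).

(b) Interpolate linearly between $g_j$ and $g_j^\Lambda$ inside the Pfaffian. The derivative of a Pfaffian with $m$ legs is a sum of $\binom m2\le2^m$ terms. Each is at most an entry of $g_j^\Lambda-g_j$ times a Pfaffian with $m-2$ legs. By Eq.\eqref{g2}, the derivative is bounded by $(r/\ell)^3(2\gamma)^m$ times the largest value of $\omega(x-y)$ over pairs of legs. We absorb this weight as we did the weight of the output in (a). The total cost of a leg is now $8\gamma$, so the term of order $s$ is at most $(r/\ell)^3\|V\|_j^s$. Summing over $s$ proves (b).

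(c) Expand $\log\cE_{g_j^\Lambda}e^{zV^\Lambda(\psi+\zeta)}$ in powers of $z$ and apply Eq.\eqref{tree} on the torus. All the propagators are $g_j^\Lambda$, and each $P_i$ is summed modulo the periods. Root the tree at $P_1$ and proceed outwards.

A list $P_i$, $i>1$, is attached to its parent by one line, which we expand by Eq.\eqref{images}. The other legs of $P_i$ are odd in number, and each appears in a factor that obeys the boundary conditions \eqref{bc}. Translating $P_i$ by a period therefore multiplies these factors by the sign of the corresponding image. So the sum over images and the sum over $P_i$ modulo periods combine into an unrestricted sum over $P_i$, with $g_j$ on the line.

In the end all the lines of $T$ carry $g_j$, and only $P_1$ is summed modulo the periods. The result is $\tilde\cT_j(zV)^\Lambda$. By (a), the sums converge absolutely for $|z|<2$. We may therefore exponentiate and set $z=1$.
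\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $r=M^j$ and $r'=Mr$. In this proof, $\kappa_0$ and the constants implicit in $\lesssim$ are independent of $M,h,j,t$. The kernel $A_0=B$ decays exponentially. For $j\ge1$, $A_j(x)=r'^{-2}\varphi(x/r')$ for a fixed scalar Schwartz function $\varphi$. In both cases
\begin{equation}\label{A}
\sum_{z\in\ZZ^2}|A_j(x-z)|\,(1+2|x-z|/r')^3\le\kappa_0\;.
\end{equation}
For $j\ge1$ this holds for all $x\in\RR^2$. It also holds for $A_j*A_j$ and for the first two derivatives of these kernels, each derivative giving an extra factor $1/r'$.

Consider a monomial of $F$ of degree $n$ and diameter $d$. Moving its sites from $x_i$ to $z_i$ increases the diameter by at most $2\sum_i|x_i-z_i|$. By Eq.\eqref{A}, its contribution to $\|F\circ A_j\|_{j+1,q}$ is at most its contribution to $\|F\|'_{j,q}$ times
\begin{equation}\label{power}
M^2\big(2\kappa_0M^{-1/2}\big)^n\Big(\frac{1+d/r'}{1+d/r}\Big)^q\;.
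\end{equation}
For $M\ge4\kappa_0^2$, this proves (a), and also (b) for the terms of degree $n\ge6$. For the two remaining degrees we use
\begin{equation}\label{gain}
\min(1,d/r')^m(1+d/r')^3\le8M^{-m}(1+d/r)^3\;,\qquad m=1,2\;,
\end{equation}
which follows by considering $d\le r'$ and $d>r'$ separately.

Let $n=4$. The field has only two components, so two of the legs, at $x$ and $y$ say, carry the same one. Let $\Psi$ be that component of $A_j*\psi$. Since $\Psi_x^2=0$,
\[
\Psi_x\Psi_y=\Psi_x\int_0^1(y-x)\cdot\nabla\Psi_{x+s(y-x)}\,ds\;.
\]
The point $x+s(y-x)$ is in the convex hull of the legs, so the diameter does not increase. We use this expression when $d\le r'$. This improves Eq.\eqref{power} by a constant times $\min(1,d/r')$, and Eq.\eqref{gain} gives the required factor $M^{-1}$.

Let $n=2$. The kernel of $F\circ A_j$ is $A*W$, where $A=A_j*A_j$. Write $A(x-y)=A(x)-y\cdot\nabla A(x)+\Delta(x,y)$. Taylor's formula for $|y|\le r'$, and the triangle inequality for $|y|>r'$, give
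\[
\sum_x|\Delta(x,y)|(1+|x|/r')^3\lesssim\min(1,|y|/r')^2(1+|y|/r')^3\;.
\]
Multiply by $|W(y)|$, sum over $y$ and apply Eq.\eqref{gain}. We obtain
\begin{multline*}
r'h^2\sum_x|A*W(x)|(1+|x|/r')^3\\
\lesssim h^2\big(r'|\mu_0|+|\mu_1|+|\mu_2|\big)+M^{-1}rh^2\sum_y|W(y)|(1+|y|/r)^3\;,
\end{multline*}
which is (b) for the quadratic part.
\end{proof}

\end{document}
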